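\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{fullpage,booktabs}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\de}{\partial}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\corr}[1]{\langle #1 \rangle}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\begin{document}

\title{Large genus asymptotics of intersection numbers by linearising a determinant}
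\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We give a short proof of the theorem of Eynard, Garcia-Failde, Giacchetto, Gregori and Lewa\'nski on the large genus expansion of $\psi$-class and $\Theta$-class intersection numbers, to all orders and uniformly in the exponents. The partition function is a determinant of divergent series, and we show that its large genus behaviour is given by one first variation of that determinant. The result is a closed formula for all corrections, from which their polynomiality can be read off. The same argument covers $r$-spin intersection numbers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivations and methods}
This paper concerns the behaviour, for fixed $n$ and growing genus $g$, of the integrals
\begin{equation}
	\corr{\tau_{d_1}\cdots\tau_{d_n}} = \int_{\Mbar_{g,n}} \psi_1^{d_1}\cdots\psi_n^{d_n} \,,
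	\qquad
	\corr{\tau_{d_1}\cdots\tau_{d_n}}^{\Theta} = \int_{\Mbar_{g,n}} \Theta_{g,n}\, \psi_1^{d_1}\cdots\psi_n^{d_n}
\end{equation}
over the moduli space of stable curves, where $\Theta_{g,n}$ is Norbury's class \cite{Nor23}. Write $\chi = 2g-2+n$ and $|d| = d_1+\cdots+d_n$. The dimension constraint says that $\sum_i(2d_i+1)$ equals $3\chi$ in the first case and $\chi$ in the second. Using Witten's $r$-spin class in place of $\Theta_{g,n}$ gives a third family $\corr{\tau_{d_1,a_1}\cdots\tau_{d_n,a_n}}^{r\textup{-spin}}$, with $1\le a_i\le r-1$ and $\sum_i(rd_i+a_i) = (r+1)\chi$. These constraints are assumed throughout.

The leading asymptotics of the first family was conjectured by Delecroix--Goujard--Zograf--Zorich \cite{DGZZ21} and established by Aggarwal \cite{Agg21}. Guo--Yang \cite{GY} found a second proof, studied the uniform expansion to higher orders, and conjectured that its coefficients are polynomials in $n$ and the multiplicities of the small exponents. Eynard, Garcia-Failde, Giacchetto, Gregori and Lewa\'nski \cite{EGGGL} proved this conjecture, treated all three families, and traced the constants back to the Stokes data of the Airy, Bessel and $r$-Airy equations. Their proof determines the Borel singularities of the $n$-point functions, analyses the poles of the resulting minors, proves that certain symmetric polynomials stabilise in $n$, and extracts coefficients along contours that depend on $g$.

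A different proof of polynomiality, using the Virasoro recursion, was given by Guo--Norbury--Yang--Zagier \cite{GNYZ} for the $\Theta$-class and by Guo--Yang--Zagier \cite{GYZ} for $\psi$-classes. They also removed the dependence on $n$ and sharpened the degree bound. Their polynomiality theorems keep $d_1,\dots,d_{n-1}$ fixed, and the uniform version in \cite{GNYZ} is deduced from \cite{EGGGL}. This leaves the following question.
\begin{center}
	\textsf{Can the expansion, its uniformity and its polynomiality be obtained from one computation?}
\end{center}
We show that they can. The geometric input is the classical expression of each partition function as a determinant whose entries are divergent series in one variable. The proof then has two steps.
\begin{enumerate}
	\item An intersection number is a polynomial in the coefficients of these series. Since the coefficients grow factorially, only the monomials containing one coefficient of nearly maximal order matter. A crude count shows this, and the count does not depend on $d$.
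	\item The coefficients of high order are asymptotically linear combinations of those of low order. The surviving monomials therefore add up to first variations of the determinant, which a residue evaluates exactly.
\end{enumerate}
No $n$-point function, resurgence theory or recursion in $n$ is needed, and no earlier large genus result is used.

Both steps have precedents. The first is Bender's principle for divergent series \cite{Ben75}, which Borinsky \cite{Bor18} phrased in terms of a derivation, an elementary counterpart of \'Ecalle's alien derivative. The variation in the second is the vertex operator of the KP hierarchy \cite{DJKM83}. The shifted partition function that it produces is familiar from one-instanton computations in matrix models \cite{MSW08}. The idea that the Stokes data of the one-variable series govern all intersection numbers is that of \cite{EGGGL}.

\subsection*{Results}
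We write $x^{\underline{k}}$ and $x^{\overline{k}}$ for falling and rising factorials. For either of the first two families, form the partition function
\begin{equation}\label{eq:Z}
	Z(t;\hbar) = \exp\Biggl( \sum_{\substack{g\ge0,\ n\ge1 \\ 2g-2+n>0}} \frac{\hbar^{2g-2+n}}{n!} \sum_{d_1,\dots,d_n} \corr{\tau_{d_1}\cdots\tau_{d_n}} \prod_{i=1}^n (2d_i+1)!!\; t_{2d_i+1} \Biggr)
\end{equation}
and define polynomials $R_k$ by
\begin{equation}\label{eq:R:intro}
	\frac{Z(t_1-2,\, t_3-\frac23,\, t_5-\frac25,\dots;\hbar)}{Z(t_1,t_3,t_5,\dots;\hbar)} = \sum_{k\ge0} \hbar^k R_k(t) \,.
\end{equation}
The following statement contains the main theorem of \cite{EGGGL}, in the precise form of theorems~3.13 and~4.3 there. To our knowledge, the closed formula in its first item is new.

\begin{introtheorem}\label{thm:A}
	Fix $n\ge1$ and $K\ge0$, and let $p_m = \#\{ i : d_i = m \}$. As $g\to\infty$, uniformly in $d_1,\dots,d_n$,
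	\begin{align}
		\label{eq:main:psi}
		\corr{\tau_{d_1}\cdots\tau_{d_n}} \prod_{i=1}^n (2d_i+1)!!
		&= \ms{S}_{\ms{A}}\, \frac{2^n}{4\pi}\, \frac{\Gamma(\chi)}{\ms{A}^{\chi}}
		\Biggl( \sum_{k=0}^K \frac{\ms{A}^k\, \alpha_k}{(\chi-1)^{\underline{k}}} + \bigO(g^{-K-1}) \Biggr) , \\
		\label{eq:main:Theta}
		\corr{\tau_{d_1}\cdots\tau_{d_n}}^{\Theta} \prod_{i=1}^n (2d_i+1)!!
		&= \ms{S}_{\ms{B}}\, \frac{2^n}{4\pi}\, \frac{\Gamma(\chi)}{\ms{B}^{\chi}}
		\Biggl( \sum_{k=0}^K \frac{\ms{B}^k\, \beta_k}{(\chi-1)^{\underline{k}}} + \bigO(g^{-K-1}) \Biggr) .
	\end{align}
	Here $(\ms{A},\ms{S}_{\ms{A}}) = (\frac23,1)$ and $(\ms{B},\ms{S}_{\ms{B}}) = (2,2)$ are the exponential rates and Stokes constants of the Airy and Bessel functions. The coefficients have the following properties.
	\begin{itemize}
		\item They are obtained from the corresponding $R_k$ by the linear substitution
		\begin{equation}\label{eq:subst}
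			\prod_m t_{2m+1}^{e_m} \longmapsto \prod_m 2^{-e_m}\, p_m^{\underline{e_m}} \,.
		\end{equation}
		In particular they are polynomials in the $p_m$, independent of $n$, and $\alpha_0 = \beta_0 = 1$.
		\item Set $\deg p_m = 2m+1$. For $k\ge1$ we have $\deg\alpha_k \le 3k-1$ and $\deg\beta_k \le k-1$. Hence $\alpha_k$ involves only $p_0,\dots,p_{\floor{3k/2}-1}$, and $\beta_k$ only $p_0,\dots,p_{\floor{k/2}-1}$.
		\item They are computed by a finite algorithm from the Airy and Bessel series up to order $k$.
	\end{itemize}
\end{introtheorem}

The degree bounds imply those of \cite{EGGGL}, where $p_m$ has degree $m+1$. The first values are listed in table~\ref{table}.

\begin{table}[ht]
	\centering
	\renewcommand{\arraystretch}{1.35}
	\begin{tabular}[t]{c|l}
		\toprule
		$k$ & $\alpha_k$ \\
		\midrule
		$1$ & $-\frac{17}{12} + p_0 - \frac14 p_0^{\underline{2}}$ \\
		$2$ & $\frac{1225}{288} - \frac{85}{24}p_0 + \frac{65}{48}p_0^{\underline{2}} - \frac{7}{24}p_0^{\underline{3}} + \frac1{32}p_0^{\underline{4}}$ \\
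		& $\quad + \frac32 p_1\alpha_1 - \frac58 p_2$ \\
		\bottomrule
	\end{tabular}
	\qquad
	\begin{tabular}[t]{c|l}
		\toprule
		$k$ & $\beta_k$ \\
		\midrule
		$1$ & $-\frac14$ \\
		$2$ & $\frac{9}{32} - \frac18 p_0$ \\
		$3$ & $-\frac{57}{128} + \frac{9}{32}p_0 - \frac1{16}p_0^{\underline{2}}$ \\
		\bottomrule
	\end{tabular}
	\medskip
	\caption{The first corrections, computed from \eqref{eq:R:intro} and \eqref{eq:subst}.}
	\label{table}
\end{table}

The $r$-spin expansion of \cite{EGGGL} follows from the same general result. Let $m!_{(r)} = m(m-r)(m-2r)\cdots$, with positive factors only. For integers $1\le\alpha\le r/2$ put $\theta_\alpha = \pi\alpha/r$ and $\rho_\alpha = \frac{2r}{r+1}\sin\theta_\alpha$. Put $\epsilon_\alpha = \frac12$ if $\alpha = r/2$, and $\epsilon_\alpha = 1$ otherwise.

\begin{introtheorem}\label{thm:B}
	Fix $r\ge2$, $n\ge1$, $K\ge0$ and $a_1,\dots,a_n$. As $g\to\infty$, uniformly in $d_1,\dots,d_n$,
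	\begin{multline}\label{eq:main:rspin}
		\corr{\tau_{d_1,a_1}\cdots\tau_{d_n,a_n}}^{r\textup{-spin}} \prod_{i=1}^n (rd_i+a_i)!_{(r)} \\
		= \frac{2^n}{2\pi}\, \frac{\Gamma(\chi)}{r^{g-1-|d|}} \sum_{1\le\alpha\le r/2} \frac{\epsilon_\alpha}{\rho_\alpha^{\chi}}
		\Biggl( \sum_{k=0}^K \frac{\rho_\alpha^k\, \gamma_k^{(r,\alpha)}}{(\chi-1)^{\underline{k}}} + \bigO(g^{-K-1}) \Biggr) .
	\end{multline}
	The coefficients are given by the finite formula \eqref{eq:gamma}. In particular,
	\[
		\gamma_0^{(r,\alpha)} = (-1)^{(\alpha-1)(|d|+n)}\, \frac{\prod_{i=1}^n \sin(a_i\theta_\alpha)}{\sin\theta_\alpha} \,,
	\]
	and $\gamma_k^{(r,\alpha)}$ is the same sign times a polynomial in the multiplicities $\#\{ i : rd_i+a_i = m \}$ with $m<(r+1)k$.
\end{introtheorem}

We keep the terms with $\alpha\ge2$ in order to match the statement in \cite{EGGGL}. In both statements they are exponentially smaller than the remainder in the term $\alpha=1$, and we claim no finer meaning for them.

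\section{The linearisation method}\label{sec:method}

This section contains the core of the proof. We show that an asymptotic expansion for the coefficients of the entries of a determinant passes to the Taylor coefficients of its logarithm. An integer $s\ge1$ is fixed throughout; it will be $3$, $1$ and $r+1$ in the three applications.

\subsection{Determinants and their correlators}
Let $c_j(l)$, for $j,l\ge1$, be indeterminates of \emph{weight} $l$. Put $c_j(0)=1$, $c_j(l)=0$ for $l<0$, and $f_j(x) = \sum_{l} c_j(l)x^l$. Let $t_1,t_2,\dots$ be variables with $\deg t_m = m$, and write $\de_m = \de/\de t_m$. Define polynomials $h_e(t)$, $e\in\mathbb{Z}$, by $\sum_e h_e z^e = \exp(\sum_m t_m z^m)$. They satisfy
\begin{equation}\label{eq:h}
	\de_m h_e = h_{e-m} \,, \qquad h_e(0) = \delta_{e,0} \,.
\end{equation}
Consider the $M\times M$ matrix
\begin{equation}\label{eq:G}
	G_{ij} = \sum_{l\ge0} \hbar^l\, c_i(l)\, h_{sl-i+j}(t) \,.
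\end{equation}
By multilinearity and the Jacobi--Trudi identity \cite[section~I.3]{Mac95},
\begin{equation}\label{eq:Miwa}
	\det G = \frac{\det\bigl( u_i^{M-j} f_j(\hbar u_i^s) \bigr)_{i,j=1}^M}{\prod_{i<j}(u_i-u_j)}
	\qquad\text{when}\qquad
	t_m = \frac1m \sum_{i=1}^M u_i^m \,.
\end{equation}

The coefficient of $\hbar^\chi$ in $\det G$ is the sum of $\prod_i c_i(l_i)\cdot\det(h_{sl_i-i+j})$ over $l_1+\cdots+l_M = \chi$. It has weight $\chi$ and degree $s\chi$, and it is the same for all $M\ge s\chi$. Indeed, let $M>s\chi$. If $l_M>0$, the $M$ integers $sl_i-i$ exceed $-M$ and have sum less than $\sum_i(1-i)$, so two rows coincide. If $l_M=0$, the last row is $(0,\dots,0,1)$ and the size drops by one.

\begin{definition}[Correlators]\label{def:corr}
	Let $Z(t;\hbar)$ be the limit of $\det G$ as $M\to\infty$, and write $\log Z = \sum_{\chi\ge1}\hbar^\chi F_\chi(t)$. For positive integers $\mu_1,\dots,\mu_n$ with sum $s\chi$, set
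	\[
		F(\mu) = \de_{\mu_1}\cdots\de_{\mu_n} F_\chi \big|_{t=0} \,.
	\]
	For $q\in\mathbb{C}^{\times}$ set
	\begin{equation}\label{eq:RP}
		\sum_{k\ge0} \hbar^k R_k^q(t) = \frac{Z\bigl( (t_m+\frac{q^m-1}{m})_{m\ge1};\hbar \bigr)}{Z(t;\hbar)} \,,
		\qquad
		P_k^q(\mu) = \prod_{i=1}^n \bigl( 1-q^{-\mu_i}+\de_{\mu_i} \bigr)\, R_k^q \,\Big|_{t=0} \,.
	\end{equation}
\end{definition}

The polynomial $F_k$ is homogeneous of degree $sk$, and a shift of the variables changes it only in lower degrees. Exponentiating these changes gives
\begin{equation}\label{eq:deg}
	R_0^q = 1 \,, \qquad \deg R_k^q \le sk-1 \quad (k\ge1) \,.
\end{equation}

We first count the monomials in a correlator. A \emph{composition} of $\chi$ is a sequence of positive integers with sum $\chi$.

\begin{lemma}[Size of a correlator]\label{lem:size}
	The correlator $F(\mu)$ is a sum of terms $\varepsilon\, c_{j_1}(l_1)\cdots c_{j_p}(l_p)$, where $|\varepsilon|\le1$ and $(l_1,\dots,l_p)$ is a composition of $\chi$. Each composition occurs $\bigO(\chi^{n+1})$ times, with a constant depending only on $n$ and $s$.
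\end{lemma}

\begin{proof}
	Take $M = s\chi$. As $G$ is the identity at $\hbar=0$, $t=0$, we have
	\[
		\log\det G = \sum_{m\ge1} \frac{(-1)^{m-1}}{m} \Tr (G-1)^m \,.
	\]
	Expand the trace, take the coefficient of $\hbar^\chi$, and apply the Leibniz rule. A term is specified by $m$, by matrix indices $i_1,\dots,i_m,i_{m+1}=i_1$, by exponents $l_1,\dots,l_m\ge0$ of $\hbar$ with sum $\chi$, and by an assignment of the $n$ derivatives to the $m$ factors. Let $\nu_v$ be the sum of the $\mu_i$ assigned to the $v$-th factor. By \eqref{eq:h}, the value of this factor at $t=0$ is $c_{i_v}(l_v)$ if
	\[
		i_{v+1} = i_v - sl_v + \nu_v \qquad\text{and}\qquad (l_v,\nu_v)\ne(0,0) \,,
	\]
	and is zero otherwise. In a non-zero term, therefore, $l_v$ can vanish only at a differentiated factor, and $i_1$ determines the other indices. Once the sequence of non-zero $l_v$ is given, there are at most $n+1$ values of $m$, at most $(\chi+n)^n$ assignments, at most $2^n$ ways to place the vanishing $l_v$, and $s\chi$ values of $i_1$.
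\end{proof}

\subsection{The first variation}
For $N\ge1$ and $q\in\mathbb{C}^{\times}$, let $D_N^q$ be the derivation of the polynomial ring in the $c_j(l)$ given by
\begin{equation}
	D_N^q\, c_j(l) = (q-1)\, q^{s(l-N)-j}\, c_j(l-N) \,.
\end{equation}
It acts on $Z$ as a mode of the KP vertex operator. We verify this by the residue computation commonly used for Macdonald's difference operators.

\begin{lemma}[Variation of a correlator]\label{lem:var}
	For $1\le N\le\chi$ we have $D_N^q F(\mu) = P^q_{\chi-N}(\mu)$.
\end{lemma}

\begin{proof}
	Work modulo $\hbar^{\chi+1}$ and take $M = s\chi$. Only $t_1,\dots,t_M$ occur, and they remain algebraically independent under the substitution \eqref{eq:Miwa}, so we may compute in the variables $u_i$. The entries $\phi_j(u) = u^{M-j}f_j(\hbar u^s)$ satisfy
	\[
		D_N^q\, \phi_j(u) = (q-1)\, q^{-M} \hbar^N u^{sN} \phi_j(qu) \,.
	\]
	The factor in front of $\phi_j(qu)$ does not depend on $j$. Differentiating \eqref{eq:Miwa} row by row thus gives
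	\[
		D_N^q Z = \hbar^N \sum_{i=1}^M (1-q^{-1})\, u_i^{sN} \prod_{j\ne i} \frac{u_i-u_j/q}{u_i-u_j} \cdot Z\big|_{u_i\mapsto qu_i} \,.
	\]
	The $i$-th summand is the residue at $w=u_i$ of
	\[
		w^{sN-1} \prod_{j=1}^M \frac{w-u_j/q}{w-u_j} \cdot Z\Bigl( \bigl(t_m+\tfrac{q^m-1}{m}\,w^m\bigr)_{m\ge1};\hbar \Bigr) \,.
	\]
	This rational function of $w$ has no other finite pole, so the sum is the coefficient of $w^{-1}$ in its expansion at infinity. There the product over $j$ equals $\exp\bigl(\sum_m(1-q^{-m})t_mw^{-m}\bigr)$. Setting $z=1/w$ and dividing by $Z$, we obtain
	\[
		D_N^q \log Z = \hbar^N\, [z^{sN}]\; e^{\sum_m (1-q^{-m})t_mz^m}\; \frac{Z\bigl( (t_m+\frac{q^m-1}{m}z^{-m})_{m\ge1};\hbar \bigr)}{Z(t;\hbar)} \,.
	\]
	By homogeneity, the coefficient of $\hbar^k$ in the last ratio is $z^{-sk}R_k^q(t_1z,t_2z^2,\dots)$. Hence $D_N^qF_\chi$ is the part of degree $s\chi$ of $e^{\sum_m(1-q^{-m})t_m}R^q_{\chi-N}(t)$. Now apply $\de_{\mu_1}\cdots\de_{\mu_n}$ at $t=0$.
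\end{proof}

\subsection{From the entries to the correlators}
We now give the $c_j(l)$ complex values. Derivatives with respect to the $c_j(l)$ are always taken before this specialisation.

\begin{theorem}[Linearisation method]\label{thm:method}
	Let $Q$ be a set of $r$-th roots of unity. For $q\in Q$ let $\kappa_q,A_q\in\mathbb{C}$, with all $|A_q|$ equal to $\rho>0$. Suppose that $c_{j+r}(l) = c_j(l)$ and that, for all $j\ge1$ and $K\ge0$, as $l\to\infty$,
	\begin{equation}\label{eq:hyp}
		c_j(l) = \sum_{q\in Q} \kappa_q \sum_{k=0}^K \frac{\Gamma(l-k)}{A_q^{l-k}}\, (q-1)\, q^{sk-j} c_j(k) + \bigO\biggl( \frac{\Gamma(l-K-1)}{\rho^{l}} \biggr) .
	\end{equation}
	Then for fixed $n\ge1$ and $K\ge0$, as $\chi\to\infty$, uniformly in $\mu_1,\dots,\mu_n$ with sum $s\chi$,
	\begin{equation}\label{eq:concl}
		F(\mu) = \sum_{q\in Q} \kappa_q \sum_{k=0}^K \frac{\Gamma(\chi-k)}{A_q^{\chi-k}}\, P_k^q(\mu) + \bigO\biggl( \frac{\Gamma(\chi-K-1)}{\rho^{\chi}} \biggr) .
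	\end{equation}
\end{theorem}

\begin{proof}
	Multiplying $c_j(l)$ by $\rho^l$, we may assume $\rho=1$. By periodicity, \eqref{eq:hyp} is uniform in $j$, and $|c_j(l)|\le C\,(l-1)!$ for some $C$ and all $j,l\ge1$. Put $L = n+K+4$ and let $\chi>4L$. Call $c_j(l)$ \emph{late} if $\chi-2L<l\le\chi$. A monomial of weight $\chi$ has at most one late factor.

	By lemma~\ref{lem:size} and the elementary bound of lemma~\ref{lem:comp}, the monomials without a late factor contribute $\bigO(\chi^{n+2}(\chi-L)!) = \bigO(\Gamma(\chi-K-1))$. Therefore
	\begin{equation}\label{eq:linear}
		F(\mu) = \sum_{c_j(l)\text{ late}} c_j(l)\, \frac{\de F(\mu)}{\de c_j(l)} + \bigO\bigl( \Gamma(\chi-K-1) \bigr) \,.
	\end{equation}
	The number of compositions of $\chi$ with a part exceeding $\chi-2L$ is bounded, and their other parts have sum less than $2L$. So lemma~\ref{lem:size} also shows that the absolute values of the derivatives in \eqref{eq:linear} have sum $\bigO(\chi^{n+1})$.

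	For a late variable, \eqref{eq:hyp} with $l-\chi+2L-1$ in place of $K$ reads
	\[
		c_j(l) = \sum_{q\in Q} \kappa_q \sum_{\chi-2L<N\le\chi} \frac{\Gamma(N)}{A_q^N}\, D_N^q\, c_j(l) + \bigO\bigl( \Gamma(\chi-2L) \bigr) \,.
	\]
	Insert this in \eqref{eq:linear}. The new error $\bigO(\chi^{n+1}\Gamma(\chi-2L))$ is absorbed by the old one. The derivations that occur annihilate every $c_j(l)$ with $l\le\chi-2L$, so the chain rule gives
	\[
		F(\mu) = \sum_{q\in Q} \kappa_q \sum_{\chi-2L<N\le\chi} \frac{\Gamma(N)}{A_q^N}\, D_N^q F(\mu) + \bigO\bigl( \Gamma(\chi-K-1) \bigr) \,.
	\]
	By lemma~\ref{lem:var}, $D_N^qF(\mu) = P_k^q(\mu)$ with $k=\chi-N$. This is bounded uniformly in $\mu$, because $|q|=1$ and $R_k^q$ is a fixed polynomial. The terms with $K<k<2L$ can thus be moved into the error. None of the constants depends on $\mu$.
\end{proof}

\section{The expansion of \texorpdfstring{$\psi$}{psi}-class intersection numbers}\label{sec:psi}

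To apply theorem~\ref{thm:method}, we only have to name the series $f_j$ and check \eqref{eq:hyp}. We do the Airy and Bessel computations together.

\subsection{Airy and Bessel series}
For $s\in\{3,1\}$ set
\begin{equation}\label{eq:c:hyper}
	c_j(l) = \frac{b_j^{\overline{l}}\,(1-b_j)^{\overline{l}}}{l!\, A^l} \,,
	\qquad
	b_j = \frac{(-1)^{j-1}}{2s} \,,
	\qquad
	A = \frac2s \,,
	\qquad
	S = 2\sin\frac{\pi}{2s} \,.
\end{equation}
The pair $(A,S)$ is $(\ms{A},\ms{S}_{\ms{A}})$ for $s=3$ and $(\ms{B},\ms{S}_{\ms{B}})$ for $s=1$. The expressions
\[
	x^{-1/4}\, e^{\pm Ax^{s/2}/\hbar}\, f_1\bigl( \pm\tfrac12\hbar x^{-s/2} \bigr)
\]
are the formal solutions of the Airy equation $(\hbar\de_x)^2\psi = x\psi$ and of the Bessel equation $(\hbar x\de_x)^2\psi = x\psi$ respectively, and $f_2$ is the series appearing in their derivatives. Lemma~\ref{lem:gamma} and the reflection formula $\Gamma(b)\Gamma(1-b) = \pi/\sin(\pi b)$ give
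\begin{equation}\label{eq:late:hyper}
	c_j(l) = (-1)^{j-1} \frac{S}{2\pi} \sum_{k=0}^K \frac{\Gamma(l-k)}{A^{l-k}}\, (-1)^k c_j(k) + \bigO\biggl( \frac{\Gamma(l-K-1)}{A^l} \biggr) .
\end{equation}
This is the large-order relation that identifies $S$ as the Stokes constant. As $s$ is odd, it is also hypothesis \eqref{eq:hyp} with
\begin{equation}\label{eq:data}
	r=2 \,, \qquad Q = \{-1\} \,, \qquad A_{-1} = A \,, \qquad \kappa_{-1} = \frac{S}{4\pi} \,.
\end{equation}

\subsection{Large genus expansion and polynomiality}
Kontsevich evaluated his matrix integral as a ratio of determinants of the form \eqref{eq:Miwa}. In the $2$-periodic basis of Kac--Schwarz \cite{KS91}, his result is the following; see also \cite{IZ92}.

\begin{theorem}[{Airy determinant \cite{Kon92}}]\label{thm:Kon}
	For $s=3$ and the coefficients \eqref{eq:c:hyper}, the series $Z$ of definition~\ref{def:corr} is the partition function \eqref{eq:Z} of $\psi$-class intersection numbers.
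\end{theorem}

\begin{proof}[Proof of theorem~\ref{thm:A} for $\psi$-classes]
	Put $\mu_i = 2d_i+1$, so that $F(\mu)$ is the left-hand side of \eqref{eq:main:psi}. For $q=-1$, the polynomial $R_k^q$ is the $R_k$ of \eqref{eq:R:intro}, and $1-q^{-\mu_i}=2$. Theorem~\ref{thm:method} with the data \eqref{eq:data} gives, uniformly in $d$,
	\[
		F(\mu) = S\, \frac{2^n}{4\pi} \sum_{k=0}^K \frac{\Gamma(\chi-k)}{A^{\chi-k}}\, \alpha_k + \bigO\biggl( \frac{\Gamma(\chi-K-1)}{A^\chi} \biggr) ,
		\qquad
		\alpha_k = \prod_{m\ge0} \bigl( 1+\tfrac12\de_{2m+1} \bigr)^{p_m} R_k \,\Big|_{t=0} \,.
	\]
	This is \eqref{eq:main:psi}, since $\Gamma(\chi-k) = \Gamma(\chi)/(\chi-1)^{\underline{k}}$. The value of $(1+\frac12\de_t)^p\,t^e$ at $t=0$ is $2^{-e}p^{\underline{e}}$, which proves the rule \eqref{eq:subst}.

	For $k\ge1$, \eqref{eq:deg} now gives $\deg\alpha_k\le sk-1$. So $p_m$ can occur only if $2m+1\le sk-1$, that is, $m\le\floor{sk/2}-1$. Finally, $R_k$ is determined by $Z$ modulo $\hbar^{k+1}$. The latter is the determinant of the matrix \eqref{eq:G} of size $sk$, and it involves only the $c_j(l)$ with $l\le k$. This is the required algorithm.
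\end{proof}

\begin{example}
	From $F_1 = \frac16t_1^3+\frac18t_3$ we get $R_1 = -\frac{17}{12}+2t_1-t_1^2$, and hence $\alpha_1$ in table~\ref{table}. It equals the expression in \cite{EGGGL}, from which $n$ cancels on expanding. For $\alpha_2$ one also needs $F_2 = \frac12t_1^3t_3+\frac58t_1t_5+\frac3{16}t_3^2$.
\end{example}

\section{The expansion of \texorpdfstring{$\Theta$}{Theta}-class intersection numbers}

Only the geometric input changes in this case. The partition function of the $\Theta$-class is the Br\'ezin--Gross--Witten tau function, as conjectured in \cite{Nor23} and proved in \cite{CGG}. That tau function is a determinant of Bessel series by \cite{MMS96}.

\begin{theorem}[{Bessel determinant \cite{MMS96,CGG}}]\label{thm:BGW}
	For $s=1$ and the coefficients \eqref{eq:c:hyper}, the series $Z$ of definition~\ref{def:corr} is the partition function \eqref{eq:Z} of $\Theta$-class intersection numbers.
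\end{theorem}

The determinant is displayed in \cite[section~2.1]{Ale18}, with $\hbar$ twice ours and with the series of $I_{j-1}$ in column $j$. The three-term recurrence of the Bessel functions turns it into our $2$-periodic one by column operations.

\begin{proof}[Proof of theorem~\ref{thm:A} for the $\Theta$-class]
	The proof in section~\ref{sec:psi} was written for both values of $s$. Take $s=1$, use theorem~\ref{thm:BGW} in place of theorem~\ref{thm:Kon}, and rename $\alpha_k$ as $\beta_k$.
\end{proof}

\begin{example}
	Here $F_1 = \frac18t_1$, $F_2 = \frac1{16}t_1^2$ and $F_3 = \frac1{24}t_1^3+\frac9{128}t_3$, which give the $\beta_k$ in table~\ref{table}. For $p_0=0$ the bracket in \eqref{eq:main:Theta} begins $1-\frac1{2\chi}+\frac5{8\chi^2}-\frac{11}{16\chi^3}$, as in \cite{GNYZ}. The values also agree with the table in the arXiv version of \cite{EGGGL}, once $\frac{9-4n}{8}$ in $\beta_2$ is corrected to $\frac{9-4n}{32}$.
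\end{example}

\section{The expansion of \texorpdfstring{$r$}{r}-spin intersection numbers}

We now prove theorem~\ref{thm:B}. The coefficients of the $r$-Airy series are no longer ratios of gamma functions, so we check \eqref{eq:hyp} by Darboux's method.

\subsection{Higher Airy series}
Let $s=r+1$, $W(y) = y-\frac{y^{r+1}}{r+1}$ and $\omega = W(1) = \frac{r}{r+1}$. For $1\le j\le r$ define $f_j$ by Laplace's expansion at the critical point $y=1$:
\begin{equation}\label{eq:rAiry}
	\sqrt{\frac{r}{2\pi x}} \int_0^\infty y^{j-1} e^{(W(y)-\omega)/x}\, dy \sim f_j(x) \,, \qquad x\to0^+ \,.
\end{equation}
Extend the definition by $f_{j+r}=f_j$. The next statement is an instance of the late-term formula of Berry--Howls \cite{BH91}. We include a proof, which also fixes the signs.

\begin{proposition}[Late terms of the $r$-Airy series]\label{prop:rAiry}
	Hypothesis \eqref{eq:hyp} holds with
	\[
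		Q = \{ e^{2\pi\iu/r}, e^{-2\pi\iu/r} \} \,, \qquad A_q = \omega(1-q^{-1}) \,, \qquad \kappa_q = \frac{1}{2\pi|q-1|} \,, \qquad \rho=\rho_1 \,.
	\]
\end{proposition}

\begin{proof}
	Near $y=1$, the equation $W(y) = \omega-\xi$ has two solutions $y_\pm(\xi) = 1\pm\sqrt{2\xi/r}+\bigO(\xi)$. They are the values at $\pm\sqrt\xi$ of one convergent series; we use principal square roots. Taking $\xi$ as the integration variable in \eqref{eq:rAiry} shows that
	\[
		\Phi(\xi) \coloneqq \sqrt{\frac{r}{2\pi}}\; \frac{y_+(\xi)^j-y_-(\xi)^j}{j} = \sum_{l\ge0} \frac{c_j(l)}{\Gamma(l+\frac32)}\, \xi^{l+1/2} \,.
	\]
	The critical points of $W$ are the $r$-th roots of unity $\eta$, and $W(\eta y) = \eta W(y)$. So the algebraic function $\xi^{-1/2}\Phi(\xi)$ is holomorphic for $|\xi|<\rho$, and its only possible singularities on $|\xi|=\rho$ are the $A_q$ with $q\in Q$.

	Fix $q\in Q$, and write $\eta=q^{-1}$ and $A=A_q$, so that $\bar A=-qA$. For $0<u<1$ put $\xi=Au$ and $\xi' = \bar A(1-u)$. Both have positive real part, and $\omega-\xi = \eta(\omega-\xi')$. Since $|\omega-\xi|<\omega$, Rouch\'e's theorem shows that $W(y)=\omega-\xi$ has exactly one solution in the unit disc and none on its boundary. This solution is $y_-(\xi)$ for $u$ near $0$, and it is $\eta\,y_-(\xi')$ for $u$ near $1$. Hence the former continues to the latter.

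	The path $y_+(\xi)$ stays outside the disc, and it cannot also end at $\eta$. Otherwise the two paths would enclose a region on whose boundary the non-constant polynomial $(\omega-W)/A$ is real, contradicting the maximum principle. Thus $y_+$ ends at a regular point of $W$ and is holomorphic at $\xi=A$. As $y_+(\xi')^j+y_-(\xi')^j$ is holomorphic in $\xi'$, it follows that $\Phi(\xi)-\frac12q^{-j}\Phi(\xi')$ is holomorphic at $u=1$. The singular part of $\xi^{-1/2}\Phi(\xi)$ there is consequently
	\begin{equation}\label{eq:sing}
		\frac{q^{-j}}{2}\, \frac{1-q}{|1-q|} \sum_{k\ge0} c_j(k)\, (-qA)^k\; \frac{u^{-1/2}(1-u)^{k+1/2}}{\Gamma(k+\frac32)} \,.
	\end{equation}

	Apply Cauchy's formula on a circle slightly larger than $|\xi|=\rho$, indented along radial cuts from the $A_q$. Up to exponentially small errors, the last fraction in \eqref{eq:sing} contributes to the coefficient of $u^l$ the amount
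	\[
		\frac{(-1)^{k+1}}{\pi\,\Gamma(k+\frac32)} \int_1^\infty \frac{(u-1)^{k+1/2}}{u^{l+3/2}}\, du = \frac{(-1)^{k+1}}{\pi}\, \frac{\Gamma(l-k)}{\Gamma(l+\frac32)} \,.
	\]
	The remainder after $k=K$ is bounded by a constant times the integral with $k=K+1$. Multiplying by $\Gamma(l+\frac32)A^{-l}$ and summing over $q$ gives \eqref{eq:hyp}, because $q^{sk}=q^k$.
\end{proof}

\subsection{Large genus expansion}
By Faber--Shadrin--Zvonkine \cite{FSZ10}, the $r$-spin partition function is the $r$-KdV tau function that satisfies the string equation. This tau function is a determinant of $r$-Airy series \cite{KS91,AvM92,IZ92}. In our normalisation the two results combine as follows.

\begin{theorem}[Higher Airy determinant]\label{thm:FSZ}
	For $s=r+1$, the series \eqref{eq:rAiry}, and $\mu_i = rd_i+a_i$,
	\[
		F(\mu) = (-1)^n (-r)^{g-1-|d|}\, \corr{\tau_{d_1,a_1}\cdots\tau_{d_n,a_n}}^{r\textup{-spin}} \prod_{i=1}^n \mu_i!_{(r)} \,.
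	\]
\end{theorem}

Conventions for the scale of $\hbar$ vary, and ours can be checked at $\chi=1$. Laplace's method gives $c_j(1) = \frac{(j-1)(j-1-r)}{2r}+\frac{(r-1)(2r+1)}{24r}$ for $1\le j\le r+1$. Hence $F(r+1) = \sum_{j=1}^{r+1}c_j(1) = \frac{r^2-1}{24r}$, in agreement with $\corr{\tau_{1,1}}^{r\textup{-spin}} = \frac{r-1}{24}$.

\begin{proof}[Proof of theorem~\ref{thm:B}]
	With $\theta=\theta_\alpha$ and $q=e^{2\iu\theta}$, define
	\begin{equation}\label{eq:gamma}
		\gamma_k^{(r,\alpha)} = \frac{(-1)^{(\alpha-1)(|d|+n)}}{\sin\theta}\,
		\re\Biggl[ \bigl(\iu e^{-\iu\theta}\bigr)^k \prod_{i=1}^n \Bigl( \sin(a_i\theta) + \frac{e^{\iu a_i\theta}}{2\iu}\, \de_{\mu_i} \Bigr) R_k^q \,\Big|_{t=0} \Biggr] .
	\end{equation}
	These numbers are bounded uniformly in $d$. Since $\rho_\alpha>\rho_1$ for $\alpha\ge2$, it suffices to prove \eqref{eq:main:rspin} with the term $\alpha=1$ alone.

	For $\alpha=1$ we have $A_q = \iu e^{-\iu\theta}\rho_1$ and $\kappa_q = 1/(4\pi\sin\theta)$. The $i$-th operator in \eqref{eq:RP} is $2\iu e^{-\iu a_i\theta}$ times the $i$-th operator in \eqref{eq:gamma}. Moreover $\iu^{n-\chi} = (-1)^{g-1}$ and $\chi-\sum_ia_i = r(|d|-\chi)$. Collecting the phases, we find
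	\[
		2\re\bigl( \kappa_q\, A_q^{k-\chi} P_k^q(\mu) \bigr) = (-1)^{g-1+|d|+n}\, \frac{2^n}{2\pi}\, \rho_1^{k-\chi}\, \gamma_k^{(r,1)} \,.
	\]
	For $r\ge3$ the two elements of $Q$ give complex conjugate terms in \eqref{eq:concl}. For $r=2$ there is a single real term, which accounts for $\epsilon_1=\frac12$. Thus \eqref{eq:main:rspin} follows from theorem~\ref{thm:method}, proposition~\ref{prop:rAiry} and theorem~\ref{thm:FSZ}. The value of $\gamma_0^{(r,\alpha)}$ comes from $R_0^q=1$.

	For polynomiality, let $p_m$ now denote $\#\{i : \mu_i=m\}$, and expand the product in \eqref{eq:gamma}. The operator $\prod_m\de_m^{e_m}$ arises in $\prod_m\binom{p_m}{e_m}$ ways. All of them carry the same scalar, which depends only on $(e_m)$ and on the fixed list $a_1,\dots,a_n$, since $a_i$ is the residue of $\mu_i$ modulo $r$. For $k\ge1$, only the terms with $\sum_m me_m<(r+1)k$ contribute, by \eqref{eq:deg}.
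\end{proof}

\appendix
\section{Two elementary lemmas}

The first lemma is an estimate of the kind used in \cite{Ben75}.

\begin{lemma}\label{lem:comp}
	Fix $C>0$ and an integer $L\ge1$. The sum of $\prod_v \bigl( C\,(l_v-1)! \bigr)$ over the compositions $(l_v)$ of $\chi$ with all parts at most $\chi-2L$ is $\bigO\bigl(\chi\,(\chi-L)!\bigr)$.
\end{lemma}

\begin{proof}
	Let $w_e$ be the same sum over all compositions of $e$, with $w_0=1$. If $w_i\le B\,i!$ for all $i<e$, then
	\[
		w_e = C\sum_{l=1}^e (l-1)!\, w_{e-l} \le BC\,(e-1)! \sum_{l=1}^e \binom{e-1}{l-1}^{-1} \le 3BC\,(e-1)! \,.
	\]
	Choose $B$ so that $w_e\le B\,e!$ for $e<3C$. By induction this bound holds for all $e$. A composition with all parts at most $\chi-2L$ has a partial sum $e$ with $L\le e\le\chi-L$. Cutting it there, we bound the required sum by $\sum_{e=L}^{\chi-L}w_ew_{\chi-e} \le B^2\chi\,L!\,(\chi-L)!$.
\end{proof}

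The second is a special case of an expansion studied by Olver \cite{Olv95}.

\begin{lemma}\label{lem:gamma}
	Fix $b\in\mathbb{R}$ and $K\ge0$, and let $e_k = (-1)^k\, b^{\overline{k}}(1-b)^{\overline{k}}/k!$. As $l\to\infty$,
	\[
		\frac{\Gamma(l+b)\,\Gamma(l+1-b)}{l!} = \sum_{k=0}^K e_k\, \Gamma(l-k) + \bigO\bigl( \Gamma(l-K-1) \bigr) \,.
	\]
\end{lemma}

\begin{proof}
	Denote the left-hand side by $V_l$ and the finite sum by $U_l$. Both are asymptotic to $\Gamma(l)$, and $(l+1)V_{l+1} = (l+b)(l+1-b)V_l$. The identity
	\[
		(l+1)(l-k)-(l+b)(l+1-b) = -k(l-k)-(k+b)(k+1-b)
	\]
	gives a telescoping sum:
	\begin{align*}
		(l+1)U_{l+1}-(l+b)(l+1-b)U_l
		&= \sum_{k=0}^K \bigl( (k+1)e_{k+1}\Gamma(l-k) - ke_k\Gamma(l-k+1) \bigr) \\
		&= (K+1)\,e_{K+1}\,\Gamma(l-K) \,.
	\end{align*}
	Dividing by $(l+1)V_{l+1}$, we get $U_{l+1}/V_{l+1}-U_l/V_l = \bigO(l^{-K-2})$. Summing from $l$ to infinity gives $U_l/V_l = 1+\bigO(l^{-K-1})$.
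\end{proof}

\end{document}
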